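\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{quesA}{Question A}
\newtheorem*{quesB}{Question B}

\newcommand{\ow}{\overline{\omega}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Shadowing, positive entropy and two variations of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuous self-map of a compact metric space with the shadowing property, we prove that positive topological entropy, distributional chaos of type 1 and $\ow$-chaos are equivalent. No assumption on transitivity or dimension is needed. This answers a question of Li, Li and Tu. We also answer a question of Kawaguchi: a transitive map with shadowing need not have the $\DD$-shadowing property (DSP), even in dimension one. However, DSP always holds up to a time shift, and its consequences for chaos and irregular points hold on a non-empty closed core of every chain proximal class. Finally, we show that $\ow$-chaos cannot be replaced by $\omega$-chaos.
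\end{abstract}

\maketitle

\section{Introduction}

{\em Shadowing} means that an approximate orbit with small enough errors stays close to a genuine orbit for all time. The notion comes from the hyperbolic theory of Anosov and Bowen and is now studied for arbitrary continuous maps of compact spaces (see \cite{AH}). Since it allows pieces of orbits to be glued together, one expects it to turn positive entropy into strong forms of chaos.

{\em Chaos} is considered here in two statistical forms. One is the distributional chaos of type 1 (DC1) of Schweizer and Sm\'ital \cite{SS}. The other is $\ow$-chaos, which Kawaguchi \cite{K4} modelled on the $\omega$-chaos of S.H.~Li \cite{Li}. Positive entropy implies the weaker distributional chaos of type 2 \cite{D}, but it implies neither DC1 \cite{Pik} nor $\ow$-chaos \cite[Remark 5.1]{K4}. Li, Li and Tu \cite{LLT} obtained DC1 for Devaney chaotic maps with shadowing and posed the following problem.

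\begin{quesA}
Must a transitive map with shadowing and positive entropy exhibit DC1?
\end{quesA}

Kawaguchi deduced DC1 from positive entropy for maps with limit shadowing \cite{K1}, and for maps with shadowing whose chain recurrent set is zero-dimensional \cite{K3}. In \cite{K4}, the work closest to ours, he studied a constrained form of shadowing, the {\em $\DD$-shadowing property} (DSP). He proved that DSP and positive entropy give both DC1 and $\ow$-chaos, and that zero-dimensional transitive maps with shadowing have DSP. A positive answer to his next question \cite[Question 1.1]{K4} would therefore settle Question A.

\begin{quesB}
Does every chain transitive map with shadowing have DSP? Is it a factor of a zero-dimensional chain transitive map with shadowing?
\end{quesB}

We answer both questions, in opposite directions. The contents are as follows.
\begin{itemize}
\item Shadowing and positive entropy alone give a Cantor set which is scrambled in both senses. Thus Question A has a positive answer, even without transitivity.
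\item For transitive maps with shadowing, we prove versions of the theorems of \cite{K4} on scrambled sets and irregular points which do not assume DSP.
\item Both parts of Question B have a negative answer.
\item A mixing map with shadowing and positive entropy need not be $\omega$-chaotic.
\end{itemize}

We begin with the definitions. Throughout, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous.

\begin{defi}
A sequence $(x_i)$ with $d(f(x_i),x_{i+1})\le\delta$ for all $i$ is a {\em $\delta$-chain of length $L$} if it is indexed by $0\le i\le L$, $L\ge1$, and a {\em $\delta$-pseudo orbit} if it is indexed by $i\ge0$. It is {\em $\epsilon$-shadowed} by $x$ if $d(f^i(x),x_i)\le\epsilon$ for all $i$. The map $f$ has the {\em shadowing property} if each $\epsilon>0$ admits $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed. The set $CR(f)$ consists of the points joined to themselves by $\delta$-chains for all $\delta>0$. The map $f$ is {\em chain recurrent} if $CR(f)=X$, and {\em chain transitive} if any two points are joined by $\delta$-chains for all $\delta>0$.
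\end{defi}

\begin{defi}
A tuple $(x_1,\dots,x_n)$, $n\ge2$, is {\em distributionally $n$-$c$-scrambled} if the sets
\[
\{i\ge0\colon\max_{r<s}d(f^i(x_r),f^i(x_s))<\epsilon\}\quad(\epsilon>0),\qquad
\{i\ge0\colon\min_{r<s}d(f^i(x_r),f^i(x_s))>c\}
\]
all have upper density $1$. Given positive numbers $(c_n)_{n\ge2}$, a set $S$ is {\em distributionally $(c_n)$-scrambled} if, for every $n\ge2$, all $n$-tuples of distinct points of $S$ are distributionally $n$-$c_n$-scrambled. The map $f$ exhibits {\em DC1} if there is an uncountable set in which each pair of distinct points is distributionally $2$-$c$-scrambled for some $c>0$.
\end{defi}

\begin{defi}
The set $\ow(x,f)$ consists of the points $y$ such that the orbit of $x$ visits each neighborhood of $y$ at a set of times of positive upper density. A set $S$ is {\em $\ow$-scrambled} if for all distinct $x,y\in S$,
\begin{itemize}
\item[(1)] $\ow(x,f)\setminus\ow(y,f)$ is uncountable,
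\item[(2)] $\ow(x,f)\cap\ow(y,f)\ne\emptyset$,
\item[(3)] $\ow(x,f)$ contains a non-periodic point.
\end{itemize}
The map $f$ exhibits {\em $\ow$-chaos} if it has an uncountable $\ow$-scrambled set. Using the ordinary $\omega$-limit sets instead, one obtains {\em $\omega$-scrambled} sets and {\em $\omega$-chaos}.
\end{defi}

Recall also that $(x,y)$ is a {\em Li--Yorke pair} if $d(f^i(x),f^i(y))$ has lower limit $0$ and positive upper limit. Our main result is the following.

\begin{thm}\label{main}
If $f$ has the shadowing property, then the following are equivalent:
\begin{itemize}
\item[(1)] $\htop(f)>0$,
\item[(2)] some Cantor set in $CR(f)$ is both $\ow$-scrambled and distributionally $(c_n)$-scrambled for some positive numbers $(c_n)_{n\ge2}$,
\item[(3)] $f$ exhibits DC1,
\item[(4)] $f$ exhibits $\ow$-chaos,
\item[(5)] $f$ has a Li--Yorke pair or an $\ow$-scrambled set with two points.
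\end{itemize}
\end{thm}

\begin{rem}
The new implication is $(1)\Rightarrow(2)$. It removes the dimension hypotheses from \cite[Theorem 1.2]{K3} and \cite[Theorem 1.7, Corollary 1.3]{K4}. The implication $(5)\Rightarrow(1)$ also follows from the known structure of zero entropy maps with shadowing (see \cite{M} and \cite[Remark 5.1]{K4}).
\end{rem}

Next, we locate the scrambled sets of transitive maps. For a chain recurrent map $f$, write $x\sim y$ if for every $\delta>0$ there are $\delta$-chains from $x$ and from $y$ with the same length and the same endpoint. This is a closed equivalence relation, the chain proximal relation of \cite{Sh,RW}. Its equivalence classes are simply called {\em classes}, and $\DD(f)$ is the quotient space. If $f$ is chain transitive, then $\DD(f)$ is a periodic orbit or an odometer, and we write $\lambda$ for its invariant probability measure.

\begin{defi}
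Let $f$ be chain transitive. It has {\em DSP} if each $\epsilon>0$ admits $\delta>0$ such that every $\delta$-pseudo orbit starting in a class $D$ is $\epsilon$-shadowed by a point of $D$ (see \cite[Corollary 1.1]{K4}). The {\em core} of a class $D$ is
\[
D^\circ=\{x\in D\colon d(x,D')\to0\text{ as }D'\to D\text{ in }\DD(f)\}.
\]
\end{defi}

So $D^\circ$ is the set of points of $D$ at which the quotient map is open. DSP is the case $t=0$ of the first statement below.

\begin{thm}\label{core}
Let $f$ be chain transitive with the shadowing property.
\begin{itemize}
\item[(1)] Each $\epsilon>0$ admits $\delta>0$ and $t\ge0$ such that every $\delta$-pseudo orbit starting in a class $D$ is $\epsilon$-shadowed by a point of $f^t(D)$.
\item[(2)] Every core is non-empty and closed, and the union of the cores is dense in $X$.
\item[(3)] $D^\circ=D$ for all $D$ in a dense $G_\delta$-subset of $\DD(f)$ of full $\lambda$-measure. If $f$ has DSP, then $D^\circ=D$ for all $D$.
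\end{itemize}
\end{thm}

Let $\MM_f(X)$ be the set of invariant Borel probability measures. Let $V(x)$ be the set of limit points of the empirical measures $\frac1n\sum_{i<n}\delta_{f^i(x)}$, and put
\[
G(f)=\{x\in X\colon V(x)=\MM_f(X)\}.
\]
For a continuous $\phi\colon X\to\mathbb{R}$, let $I(f,\phi)$ be the set of points at which the Birkhoff averages of $\phi$ diverge. A point is {\em irregular} if it lies in some $I(f,\phi)$. A {\em Mycielski set} is a countable union of Cantor sets.

\begin{thm}\label{trans}
Let $f$ be chain transitive with the shadowing property.
\begin{itemize}
\item[(1)] $G(f)\cap D^\circ$ is residual in $D^\circ$ for every class $D$. Each $x\in G(f)$ satisfies $\ow(x,f)=X$ and belongs to every non-empty $I(f,\phi)$.
\end{itemize}
If moreover $\htop(f)>0$, then there are positive numbers $(c_n)_{n\ge2}$ with the following properties.
\begin{itemize}
\item[(2)] There is an $\ow$-scrambled set $S$ such that, for every class $D$, the set $S\cap D$ is a dense Mycielski subset of $D^\circ$ and is distributionally $(c_n)$-scrambled.
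\item[(3)] Every core contains a dense Mycielski subset which lies in $G(f)$, consists of irregular points, and is distributionally $(c_n)$-scrambled.
\end{itemize}
\end{thm}

Under DSP all cores are whole classes, so Theorem \ref{trans} contains Theorems 1.5, 1.6 and 1.8--1.10 of \cite{K4}. The next result shows that in general $D^\circ$ cannot be replaced by $D$, and that the time shift in Theorem \ref{core} cannot be avoided.

\begin{thm}\label{ex1}
There is a transitive homeomorphism $f$ of a one-dimensional compact metric space such that
\begin{itemize}
\item[(1)] $f$ has the shadowing property and $0<\htop(f)<\infty$,
\item[(2)] $f$ does not have DSP,
\item[(3)] some class has a non-empty relatively open subset whose points are mutually asymptotic, not irregular, and without dense forward orbit.
\end{itemize}
\end{thm}

By \cite[Theorem 1.4]{K4}, dimension one is the least possible. By \cite[Corollary 1.2]{K4}, a map with shadowing has DSP whenever it is a factor of a zero-dimensional chain transitive map with shadowing. This gives the rest of the answer to Question B.

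\begin{cor}
The map in Theorem \ref{ex1} is not a factor of any zero-dimensional chain transitive map with the shadowing property.
\end{cor}

\begin{rem}
Peng \cite[Theorem A]{P} has shown that every compact metric system with shadowing is a factor of a zero-dimensional system with shadowing. By the corollary, such an extension cannot always preserve transitivity.
\end{rem}

Our last result shows that $\omega$-chaos cannot be added to the list in Theorem \ref{main}.

\begin{thm}\label{ex2}
There is a mixing homeomorphism of the Cantor set, with the shadowing property and entropy $\log2$, for which any two $\omega$-limit sets are nested or disjoint. It exhibits $\ow$-chaos but has no $\omega$-scrambled set with two points.
\end{thm}

This confirms the expectation in \cite[Remark 1.12]{K4} that $\ow$-chaos does not imply $\omega$-chaos. We do not address the question on ToM systems in that remark. Since mixing and shadowing imply specification, the example also shows that specification alone does not imply $\omega$-chaos (compare \cite{LO,HR}).

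\begin{rem}
Several ingredients of the proofs are borrowed. Repeated shadowing with summable errors is a standard device, used for instance in \cite[Lemma 1.1]{K4}. Mycielski's theorem is applied to DC1 as in \cite{LLT,K2}. Distinguishing limit sets by their minimal subsets follows \cite{Li,K4}, and the genericity of $G(f)$ is classical under specification \cite{DGS}. The main new step is Lemma \ref{key}, which shadows a whole family of pseudo orbits inside one cell of an arbitrarily fine cyclic partition. It takes the place of the arguments with inverse limits of subshifts in \cite{K3} and \cite[Section 4]{K4}.
\end{rem}

The paper has seven sections. Section 2 contains preliminaries. Theorem \ref{core} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{trans} in Section 5. Sections 6 and 7 give the two examples.

\section{Preliminaries}

In this section, we record the standard facts that we use.

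\subsection{Chain recurrence}

The set $CR(f)$ is closed and invariant, and it contains all $\omega$-limit sets. The restriction $f|_{CR(f)}$ is chain recurrent and has the same entropy as $f$. If $f$ has the shadowing property, then so does $f|_{CR(f)}$ \cite{M}. Under shadowing, chain transitivity is equivalent to transitivity. We write
\[
d_\infty(x,y)=\sup_{i\ge0}d(f^i(x),f^i(y)).
\]

\subsection{Cyclic partitions}

The following lemma is known for chain transitive maps (see \cite{RW} and \cite[Section 2.2]{K4}). We prove the chain recurrent version.

\begin{lem}\label{part}
Let $f$ be chain recurrent. For each $\delta>0$, there are a finite clopen partition $\PP_\delta$ of $X$ and an integer $N_\delta\ge1$ such that
\begin{itemize}
\item[(P1)] points at distance at most $\delta$ lie in the same member of $\PP_\delta$,
\item[(P2)] $E\mapsto f(E)$ is a permutation of $\PP_\delta$, which is cyclic if $f$ is chain transitive,
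\item[(P3)] if $E\in\PP_\delta$, $L\ge N_\delta$, $x\in E$ and $y\in f^L(E)$, then there is a $\delta$-chain of length $L$ from $x$ to $y$.
\end{itemize}
\end{lem}

\begin{proof}
Write $x\to y$ if there is a $\delta$-chain from $x$ to $y$. Consider chains from $x$ to itself with errors tending to $0$. They show that $f(x)\to x$. A limit of their penultimate points is a point $z$ with $f(z)=x$ and $x\to z$. Hence $d(x,y)\le\delta$ implies $x\to y$. So every step $(x,x')$ of a $\delta$-chain can be reversed, through $x'\to f(x)\to x$. Thus $\to$ is an equivalence relation which splits $X$ into finitely many clopen sets $C$ with $f(C)=C$. There is only one such set if $f$ is chain transitive.

Fix $C$ and $o\in C$. Let $m$ be the greatest common divisor of the lengths of $\delta$-chains from $o$ to $o$. All $\delta$-chains from $o$ to $x\in C$ have the same length $\theta(x)$ modulo $m$, and $\theta$ increases by $1$ at each step of a $\delta$-chain. If $d(x,y)\le\delta$ and $f(z)=x$, then $\theta(y)=\theta(z)+1=\theta(x)$. So the level sets of $\theta$, for all $C$, form a partition satisfying (P1) and (P2).

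Take a finite $\delta$-dense set $Q\subset C$ and one preimage of each of its points. Any $x\in C$ reaches $Q$ in one step, and any $y\in C$ is reached in one step from one of these preimages. Hence there are $\delta$-chains of uniformly bounded length from $x$ to $o$ and from $o$ to $y$. Every large multiple of $m$ is the length of a $\delta$-chain from $o$ to $o$. Inserting such a chain gives (P3).
\end{proof}

By (P1) and (P2), a $\delta$-chain starting in $E\in\PP_\delta$ has its $i$-th term in $f^i(E)$. Together with (P3), this shows that $x$ and $y$ lie in the same member of $\PP_\delta$ exactly when they start $\delta$-chains with the same length and endpoint. Therefore $\PP_{\delta'}$ refines $\PP_\delta$ for $\delta'\le\delta$, and the classes are the intersections of nested families $E_\delta\in\PP_\delta$, $\delta>0$. By compactness, $f$ permutes the classes. The members of the partitions give a basis of $\DD(f)$. In the chain transitive case, each member of $\PP_\delta$ has $\lambda$-measure $1/|\PP_\delta|$.

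\subsection{Empirical measures and Mycielski sets}

For each $x$, the set $V(x)$ is a non-empty closed subset of $\MM_f(X)$. By \cite[Proposition 1]{Sig},
\begin{equation}\label{sig}
\ow(x,f)=\overline{\bigcup_{\mu\in V(x)}{\rm supp}(\mu)}.
\end{equation}
We use the following form of Mycielski's theorem.

\begin{lem}[{\cite[Theorem 1]{My}}]\label{myc}
Let $Z$ be a compact metric space without isolated points, and let $R_n\subset Z^n$ be residual for each $n\ge2$. Then $Z$ has a dense Mycielski subset all of whose $n$-tuples of distinct points lie in $R_n$, for every $n\ge2$.
\end{lem}

\section{Proof of Theorem \ref{core}}

In this section, $f$ is chain recurrent and has the shadowing property. Call $(\epsilon,\delta)$ {\em admissible} if every $\delta$-pseudo orbit is $\epsilon$-shadowed. Given such a pair, we say that a set $A$ {\em traces} $E\in\PP_\delta$ if every $\delta$-pseudo orbit starting in $E$ is $\epsilon$-shadowed by a point of $A$.

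\begin{lem}\label{key}
Let $(\epsilon,\delta)$ be admissible and let $0<\delta'\le\delta$. Then every $E\in\PP_\delta$ is traced by some member of $\PP_{\delta'}$.
\end{lem}

\begin{proof}
Suppose not. For each $F\in\PP_{\delta'}$, some $\delta$-pseudo orbit starting in $E$ is $\epsilon$-shadowed by no point of $F$. Since $F$ is compact, the same is true of a finite initial segment $\gamma_F$.

Choose $L\ge1$ such that $f^L(F)=F$ for all $F\in\PP_{\delta'}$. Then $f^L(E)=E$. By (P3), the finitely many chains $\gamma_F$ can be joined into one $\delta$-pseudo orbit in which each $\gamma_F$ begins at a time $n_F$ divisible by $L$. Let $x$ be a point that $\epsilon$-shadows it, and let $F\in\PP_{\delta'}$ contain $x$. Then $f^{n_F}(x)$ lies in $F$ and $\epsilon$-shadows $\gamma_F$, a contradiction.
\end{proof}

\begin{lem}\label{shift}
Let $f$ be chain transitive and let $(\epsilon,\delta)$ be admissible. There is $t\ge0$ such that each $E\in\PP_\delta$ is traced by every class contained in $f^t(E)$.
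\end{lem}

\begin{proof}
A pseudo orbit starting in $f(E)$ can be extended one step backwards into $E$. Hence, if $A$ traces $E$, then $f(A)$ traces $f(E)$. It therefore suffices to find $t$ for one $E$.

Let $m=|\PP_\delta|$. For $\delta'\le\delta$, take $F\in\PP_{\delta'}$ tracing $E$, and take $0\le t<m$ with $F\subset f^t(E)$. All the sets $f^{mj}(F)$, $j\ge0$, trace $E$. Since $f$ permutes $\PP_{\delta'}$ cyclically, they are exactly the members of $\PP_{\delta'}$ inside $f^t(E)$. Some value of $t$ occurs for arbitrarily small $\delta'$. For this $t$, every class in $f^t(E)$ is a decreasing intersection of compact sets tracing $E$, so it traces $E$.
\end{proof}

By {\em scales} we mean admissible pairs $(\epsilon_k,\delta_k)$, $k\ge1$, with $\delta_k\le\epsilon_k$ and $\epsilon_{k+1}\le\delta_k/2$. They exist with $\epsilon_1$ as small as we wish, and they satisfy $\sum_{j\ge k}\epsilon_j\le2\epsilon_k$. Given scales, write $\PP_k=\PP_{\delta_k}$ and $N_k=N_{\delta_k}$. Tracing of a member of $\PP_k$ always refers to $(\epsilon_k,\delta_k)$.

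\begin{defi}
A {\em tower} is a sequence $E_k\in\PP_k$, $k\ge1$, such that $E_{k+1}$ traces $E_k$ for every $k$. Its {\em limit} is
\[
K=\{x\in X\colon\lim_{k\to\infty}d(x,E_k)=0\}.
\]
\end{defi}

By Lemma \ref{key}, every member of $\PP_1$ is the first term of a tower. Note that the sets $E_k$ need not be nested.

\begin{lem}\label{limit}
The limit $K$ of a tower $(E_k)$ is non-empty, closed, and contained in one class. For every $\delta_l$-pseudo orbit $\xi$ starting in $E_l$, there are $z\in K$ and $z_k\in E_k$, $k>l$, such that $\xi$ is $2\epsilon_l$-shadowed by $z$ and $d_\infty(z_k,z)\le2\epsilon_k$.
\end{lem}

\begin{proof}
Take $z_{l+1}\in E_{l+1}$ which $\epsilon_l$-shadows $\xi$. Inductively, take $z_{k+1}\in E_{k+1}$ which $\epsilon_k$-shadows the orbit of $z_k$. The limit $z$ of this sequence has the stated properties, so $K\ne\emptyset$. The set $K$ is closed because the functions $d(\cdot,E_k)$ are $1$-Lipschitz.

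For $j>k$, the sets $E_j$ and $E_{j+1}$ contain points at distance at most $\epsilon_j\le\delta_k$. By (P1), all $E_j$ with $j>k$ lie in one member of $\PP_k$, which then contains $K$. As $k$ is arbitrary, $K$ lies in one class.
\end{proof}

For a chain transitive map, let $t_k$ be the integer given by Lemma \ref{shift} for $(\epsilon_k,\delta_k)$.

\begin{lem}\label{coretower}
Let $f$ be chain transitive and let $D$ be a class. Define $E_k,F_k\in\PP_k$ by $D\subset F_k=f^{t_k}(E_k)$. Then $(E_k)$ is a tower with limit $D^\circ$.
\end{lem}

\begin{proof}
Every class in $F_k$ traces $E_k$. In particular, each point of $E_{k+1}$ is within $\epsilon_{k+1}\le\delta_k$ of $D$, so $E_{k+1}\subset F_k$. Since $E_{k+1}$ contains a class, it traces $E_k$. Thus $(E_k)$ is a tower. Let $K$ be its limit.

Choose classes $D_k\subset E_k\subset F_{k-1}$. They converge to $D$, so every $x\in D^\circ$ satisfies $d(x,E_k)\le d(x,D_k)\to0$. Conversely, let $x\in K$. Every class $D'\subset F_k$ satisfies $d(x,D')\le d(x,E_k)+\epsilon_k$, and the right side tends to $0$. Hence $x\in D$ and $x\in D^\circ$.
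\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Statement (1) follows from Lemma \ref{shift}. Cores are non-empty and closed by Lemmas \ref{limit} and \ref{coretower}. Given $x\in E\in\PP_k$, choose a class $D\subset f^{t_k}(E)$. Its tower has $E_k=E$, so $d(x,D^\circ)\le2\epsilon_k$ by Lemma \ref{limit}. This proves (2).

For (3), fix $x\in X$ and put $u_x(D)=d(x,D)$. For $F\in\PP_k$, let $u^+(F)$ and $u^-(F)$ be the supremum and the infimum of $u_x$ over the classes in $F$. Every point of $F$ is within $\epsilon_k$ of every class in $f^{t_k}(F)$, so
\[
u^+(f^{t_k}(F))\le u^-(F)+\epsilon_k.
\]
Since $f^{t_k}$ permutes $\PP_k$, summation gives
\[
\frac1{|\PP_k|}\sum_{F\in\PP_k}\bigl(u^+(F)-u^-(F)\bigr)\le\epsilon_k.
\]
The left side bounds the $\lambda$-integral of the oscillation of $u_x$. Hence $u_x$ is continuous on a $G_\delta$-set of full measure.

Intersect these sets over a countable dense set of points $x$. The result is a $G_\delta$-set of full measure, and it is dense because $\lambda$ has full support. Since $|u_x-u_y|\le d(x,y)$, all the functions $u_x$, $x\in X$, are continuous at each $D$ in this set. Taking $x\in D$ gives $D^\circ=D$. Finally, under DSP the classes vary continuously in the Hausdorff metric by \cite[Theorem 1.2]{K4}, so $D^\circ=D$ for all $D$.
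\end{proof}

\section{Proof of Theorem \ref{main}}

In the four lemmas of this section, $f$ is chain recurrent and has the shadowing property. The first one constructs points in the limit of a tower with prescribed behavior.

\begin{lem}\label{prog}
Let $(E_k)$ be a tower with limit $K$, and let $x_l\in E_l$. For $k\ge l$, let $(\xi_i^k)_{i\ge0}$ be a $\delta_k$-pseudo orbit starting in $E_k$, and let $T_k\ge0$ be integers with $T_{k+1}\ge T_k+N_k$. Then there are $x_k\in E_k$, $k>l$, and $x\in K$ such that, for all $k\ge l$, we have $d(x,x_k)\le2\epsilon_k$ and
\[
d(f^i(x),\xi_i^k)\le2\epsilon_k\qquad(T_k+N_k\le i\le T_{k+1}).
\]
The point $x_{k+1}$ can be chosen to depend only on $k$, $T_k$, $x_k$ and $\xi^k$.
\end{lem}

\begin{proof}
Suppose that $x_k\in E_k$ is given. By (P3), there is a $\delta_k$-chain of length $N_k$ from $f^{T_k}(x_k)\in f^{T_k}(E_k)$ to $\xi^k_{T_k+N_k}\in f^{T_k+N_k}(E_k)$. Follow the orbit of $x_k$ up to time $T_k$, then this chain, and then $\xi^k$. The resulting $\delta_k$-pseudo orbit starts in $E_k$, so it is $\epsilon_k$-shadowed by some $x_{k+1}\in E_{k+1}$. We have
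\[
d(f^i(x_{k+1}),f^i(x_k))\le\epsilon_k\quad(i\le T_k),\qquad
d(f^i(x_{k+1}),\xi^k_i)\le\epsilon_k\quad(i\ge T_k+N_k).
\]
The claims follow for $x=\lim x_k$ by adding up the errors.
\end{proof}

\begin{lem}\label{ent}
We have $\htop(f)>0$ if and only if some class has more than one point.
\end{lem}

\begin{proof}
If all classes are singletons, then the mesh of $\PP_\delta$ tends to $0$ with $\delta$. By (P1) and (P2), $f$ is equicontinuous, so $\htop(f)=0$.

Conversely, let $p\sim q$ and $\Delta=d(p,q)>0$. Choose scales with $\epsilon_1\le\Delta/12$, and let $E_1\in\PP_1$ contain $p$ and $q$. Take $\ell\ge N_1$ with $f^\ell(E_1)=E_1$. By (P3), for $u,v\in\{p,q\}$ we can fix a $\delta_1$-chain $\gamma_{uv}$ of length $\ell$ from $u$ to $v$. For a sequence $s=(s_n)_{n\ge0}$ in $\{p,q\}$, let
\begin{equation}\label{code}
\xi(s)=\gamma_{s_0s_1}\gamma_{s_1s_2}\gamma_{s_2s_3}\cdots
\end{equation}
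be the concatenation, whose term at time $\ell n$ is $s_n$. If $s_n\ne s'_n$, then orbits which $\epsilon_1$-shadow $\xi(s)$ and $\xi(s')$ are more than $\Delta/2$ apart at time $\ell n$. Hence $\htop(f)\ge(\log2)/\ell$.
\end{proof}

\begin{lem}\label{min}
If $\htop(f)>0$, then there are scales, a tower $(E_k)$, and infinite minimal sets $M_j$, $j\ge1$, such that
\begin{itemize}
\item[(M1)] each $M_j$ is disjoint from the closure of $\bigcup_{h\ne j}M_h$,
\item[(M2)] for all $j\ge1$ and $k\ge2$, there is $z_{j,k}\in E_k$ whose orbit stays within $2\epsilon_k$ of $M_j$.
\end{itemize}
\end{lem}

\begin{proof}
Keep the notation of \eqref{code}, and take a tower with first term $E_1$. Let $(\tau_n)$ be the Thue--Morse sequence in $\{0,1\}$. Let $s^j$ be a sequence in $\{p,q\}$ whose successive maximal constant runs have lengths $3j+\tau_0,3j+\tau_1,\dots$. Since $(\tau_n)$ is cube-free, the shift orbit closure of $s^j$ contains no periodic sequence.

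Lemma \ref{limit} gives a point $z^j$ which $2\epsilon_1$-shadows $\xi(s^j)$, and points $z^j_k\in E_k$, $k\ge2$, with $d_\infty(z^j_k,z^j)\le2\epsilon_k$. Choose a minimal set $M_j\subset\omega(z^j,f)$, and write a point $w\in M_j$ as $\lim_rf^{n_r}(z^j)$. After passing to a subsequence and replacing $w$ by an iterate, we may assume that all $n_r$ are divisible by any prescribed integer.

First let all $n_r$ be divisible by $|\PP_k|!$. Any limit point $z_{j,k}$ of $f^{n_r}(z^j_k)$ lies in $E_k$ and satisfies $d_\infty(z_{j,k},w)\le2\epsilon_k$. This proves (M2).

Next let all $n_r$ be divisible by $\ell$. Then some $s'$ in the orbit closure of $s^j$ satisfies $d(f^{\ell n}(w),s'_n)\le2\epsilon_1<\Delta/2$ for all $n$. If $w$ were periodic, $s'$ would be periodic too. So $M_j$ is infinite.

To prove (M1), put $g(x)=d(x,f^\ell(x))$. By \eqref{code},
\begin{align*}
g(f^{\ell n}(z^j))&\ge2\Delta/3&&\text{if $s^j_n\ne s^j_{n+1}$},\\
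g(f^i(z^j))&\le\Delta/3&&\text{if $s^j_n=s^j_{n+1}=s^j_{n+2}$ and $\ell n\le i<\ell(n+1)$}.
\end{align*}
By the first inequality, any $(3j+1)\ell$ consecutive points of the orbit of $z^j$ include one with $g\ge2\Delta/3$. This condition is closed and invariant, so it holds for every orbit in $M_j$.

Let $Z_j$ be the set of points $x$ such that any $(6j+4)\ell$ consecutive points of the orbit of $x$ include $(3j+1)\ell$ consecutive points with $g\le\Delta/3$. Then $Z_j$ is closed, invariant and disjoint from $M_j$. Let $h>j$. Along the orbit of $z^h$, stretches with $g\le\Delta/3$ of length at least $(3h-2)\ell\ge(3j+1)\ell$ alternate with stretches of length $2\ell$. Hence $z^h\in Z_j$ and $M_h\subset Z_j$. So $M_j$ misses the closure of $\bigcup_{h>j}M_h$. In particular the sets $M_j$ are pairwise disjoint, and (M1) follows.
\end{proof}

Fix the scales and minimal sets of Lemma \ref{min}, and put
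\[
c_n=\tfrac12\min_{1\le r<s\le n}d(M_{2r-1},M_{2s-1})>0\qquad(n\ge2).
\]
Define times and intervals of integers by
\[
T_1=1,\qquad T_{k+1}=(k+1)(T_k+N_k+N_{k+1}),\qquad I_k=[T_k+N_k,T_{k+1}).
\]
Then $|I_k|/T_{k+1}\to1$. Moreover, $\bigcup_kI_k$ has density $1$. Indeed, for $k\ge2$ the number of integers in $[0,T_{k+1})$ outside this union is
\[
T_1+N_1+\dots+N_k\le T_{k-1}+N_{k-1}+N_k=T_k/k.
\]

Let $\Omega=\{0,1\}^{\mathbb{N}}$, and let $\iota$ be an injection from the finite binary words into the even positive integers. Consider the countable family of maps $\Omega\to\mathbb{N}$ consisting of
\begin{itemize}
\item all locally constant maps with only odd values,
\item the maps $a\mapsto\iota(a_1\cdots a_n)$, $n\ge1$.
\end{itemize}
List this family as $J_1,J_2,\dots$ so that each member occurs infinitely often.

For every tower satisfying (M2), fix a choice of the points $z_{j,k}$. We say that $x$ {\em realizes} $a\in\Omega$ for this tower if, for all large $k$,
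\[
d(f^i(x),f^i(z_{J_k(a),k}))\le2\epsilon_k\qquad(i\in I_k).
\]
In that case $f^i(x)$ is within $4\epsilon_k$ of $M_{J_k(a)}$ for $i\in I_k$ and large $k$.

\begin{lem}\label{real}
The following statements hold for towers satisfying {\rm (M2)}.
\begin{itemize}
\item[(1)] Let $(E_k)$ have limit $K$, and let $x_l\in E_l$, $l\ge2$. There is a continuous map $\Phi\colon\Omega\to K$ such that $\Phi(a)$ realizes $a$ and $d(\Phi(a),x_l)\le2\epsilon_l$ for all $a$.
\item[(2)] If $x$ and $y$ realize distinct elements of $\Omega$, possibly for different towers, then $x\ne y$ and $\{x,y\}$ is $\ow$-scrambled.
\item[(3)] If $y_1,\dots,y_n$ realize distinct elements of $\Omega$ for the same tower, then $(y_1,\dots,y_n)$ is distributionally $n$-$c_n$-scrambled.
\end{itemize}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{prog}, with $\xi^k$ the orbit of $z_{J_k(a),k}$. The point $x_{k+1}$ depends only on $J_l(a),\dots,J_k(a)$, so it is a locally constant function of $a$. The uniform limit $\Phi$ of these functions is continuous.

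(2) Let $x$ realize $a$, and suppose that $J_k(a)=j$ for infinitely many $k$. Take a limit $\mu$ of the empirical measures of $x$ at the corresponding times $T_{k+1}$. Since $|I_k|/T_{k+1}\to1$, we have $\mu(M_j)=1$. By minimality and \eqref{sig},
\[
M_j={\rm supp}(\mu)\subset\ow(x,f).
\]
Suppose instead that $J_k(a)\ne j$ for all $k$. By (M1), some neighborhood of $M_j$ is avoided by the orbit of $x$ at all large times in $\bigcup_kI_k$. This set has density $1$, so $M_j\cap\ow(x,f)=\emptyset$.

Now let $y$ realize $b\ne a$. The constant map $1$ occurs infinitely often among the $J_k$, so $M_1\subset\ow(x,f)\cap\ow(y,f)$. The set $M_1$ contains no periodic point. Choose $n$ with $a_1\cdots a_n\ne b_1\cdots b_n$, and let $j=\iota(a_1\cdots a_n)$. Then $J_k(a)=j$ infinitely often, while $J_k(b)\ne j$ for all $k$. Hence $\ow(x,f)\setminus\ow(y,f)$ contains $M_j$. An infinite minimal set has no isolated points, so $M_j$ is uncountable. The same holds with $x$ and $y$ exchanged.

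(3) Let $y_r$ realize $a^r$. For infinitely many $k$, we have $J_k\equiv1$. For large such $k$, the points $f^i(y_r)$ are within $4\epsilon_k$ of each other for all $i\in I_k$. For infinitely many other $k$, we have $J_k(a^r)=2r-1$ for all $r$. For large such $k$, their mutual distances are at least $2c_n-8\epsilon_k>c_n$ for all $i\in I_k$. Since $|I_k|/T_{k+1}\to1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R=CR(f)$. By Section 2.1, the preceding lemmas apply to $f|_R$, and $\htop(f|_R)=\htop(f)$. Assume (1), and apply Lemma \ref{real} to the tower of Lemma \ref{min}. The map $\Phi$ is continuous and injective, and $\Phi(\Omega)$ is a Cantor set as in (2). Clearly (2) implies (3) and (4), and each of these implies (5).

Now assume $\htop(f)=0$. By Lemma \ref{ent}, the partitions $\PP_\delta$ of $R$ have mesh tending to $0$. Given $x\in X$, choose $y_i\in R$ with $d(f^i(x),y_i)\to0$. Then $d(f(y_i),y_{i+1})\to0$. So for each $\delta$ there is $E_\delta\in\PP_\delta$ with $y_i\in f^i(E_\delta)$ for all large $i$. These sets are nested and shrink to a point $x'\in R$, and $d(f^i(x),f^i(x'))\to0$.

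By (P1) and (P2), the orbits of two distinct points of $R$ stay a positive distance apart. Hence $f$ has no Li--Yorke pair. Also, $x'$ returns periodically to each $E_\delta$, so $\omega(x,f)=\omega(x',f)$ is minimal, and $\ow(x,f)$ equals this minimal set. Two minimal sets are equal or disjoint, so no two points form an $\ow$-scrambled set. Thus (5) implies (1).
\end{proof}

\section{Proof of Theorem \ref{trans}}

In this section, we apply the constructions of Section 4 to the towers of Lemma \ref{coretower}.

\begin{proof}[Proof of Theorem \ref{trans}]
(1) Let $(E_k)$ be a tower with limit $D^\circ$, and let $\mu\in\MM_f(X)$. We measure the distance between measures by testing against $1$-Lipschitz functions.

For each $k$, there is a periodic $\delta_k$-pseudo orbit $\xi^k$ starting in $E_k$ whose average over one period is within $1/k$ of $\mu$. To see this, approximate $\mu$ by $\frac1r(\nu_1+\dots+\nu_r)$ with each $\nu_i$ ergodic, and take orbit segments of a common length $L$ of generic points for the $\nu_i$. By (P2) and (P3), these segments can be joined into a cycle through a point of $E_k$, using $r+1$ chains of length at most $N_k+|\PP_k|$. For large $L$, this cycle is as required.

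Apply Lemma \ref{prog} to these $\xi^k$, with any $l$ and any $x_l\in E_l$. If $T_k$ grows fast enough, the empirical measures of the resulting point $x\in D^\circ$ at the times $T_{k+1}$ converge to $\mu$. Since $d(x,x_l)\le2\epsilon_l$ and $d(y,E_l)\to0$ for every $y\in D^\circ$, the set
\[
\{x\in D^\circ\colon\mu\in V(x)\}
\]
is dense in $D^\circ$. It is also a $G_\delta$-set. Intersect these sets over a countable dense set of measures $\mu$. Since $V(x)$ is closed, $G(f)\cap D^\circ$ is residual in $D^\circ$.

Let $x\in G(f)$, and let $B$ be a closed ball of positive radius. Shadowing a periodic pseudo orbit through its center, we obtain an orbit that visits $B$ with positive lower density. So some invariant measure gives $B$ positive mass. By \eqref{sig}, $B$ meets $\ow(x,f)$, and hence $\ow(x,f)=X$. If $I(f,\phi)\ne\emptyset$, then $\int\phi\,d\mu$ is not constant on $\MM_f(X)$, so $x\in I(f,\phi)$.

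(2) Take the scales and minimal sets of Lemma \ref{min}. Since $f$ permutes $\PP_k$ cyclically, each $M_j$ meets every member of $\PP_k$. So (M2) holds for every tower.

For each class $D$, fix a tower $(E_k)$ with limit $D^\circ$ and a countable basis $(U_{D,r})_{r\ge1}$ of non-empty open subsets of $D^\circ$. Choose $l$ large and $x_l\in E_l$ close to a point of $U_{D,r}$. Lemma \ref{real}(1) then gives a continuous map $\Phi_{D,r}\colon\Omega\to U_{D,r}$ such that $\Phi_{D,r}(a)$ realizes $a$. There are at most continuum many pairs $(D,r)$, and $\Omega$ is homeomorphic to $\Omega\times\Omega$. So we can choose pairwise disjoint Cantor sets $\Omega_{D,r}\subset\Omega$. By Lemma \ref{real}(2) and (3), the set
\[
S=\bigcup_{D,r}\Phi_{D,r}(\Omega_{D,r})
\]
has the required properties.

(3) By (2), $D^\circ$ has no isolated points, and the distributionally $n$-$c_n$-scrambled tuples are dense in $(D^\circ)^n$. They form a $G_\delta$-set, because for each $N$ the number of times $i<N$ at which one of the defining strict inequalities holds is lower semicontinuous. By (1), those with all coordinates in $G(f)$ are residual in $(D^\circ)^n$. Now apply Lemma \ref{myc}. The points of $G(f)$ are irregular, since $M_1$ and $M_2$ carry different invariant measures.
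\end{proof}

\section{Proof of Theorem \ref{ex1}}

In this section, we construct an extension of an odometer whose fibers do not vary continuously. A suitable small translation of the base will change each fiber only slightly in one direction of inclusion. This is enough for shadowing, but not for DSP.

Let $Y$ be the group of $2$-adic integers. For $k\ge1$, put $p_k=2^k$ and $m_k=p_1\cdots p_k$. Put $m_0=1$ and $H_k=m_kY$. For $y\ne0$, define the {\em level} $\kappa(y)=k$ and the {\em digit} $j(y)\in\{1,\dots,p_k-1\}$ by
\[
y\in H_{k-1}\setminus H_k,\qquad y\in j(y)m_{k-1}+H_k,
\]
and let
\[
A(y)=\{i/p_k\colon i=0,1,\dots,p_k-1-j(y)\}.
\]
Set $\kappa(0)=\infty$ and $A(0)=[0,1]$. Let $X$ be the set of $(y,a)\in Y\times[0,1]^{\mathbb{Z}}$ such that, for all $n\in\mathbb{Z}$,
\begin{itemize}
\item[(X1)] $a_n\in A(y+n)$,
\item[(X2)] if $a_n>0$, then $a_{n+r}=0$ for all integers $1\le r\le\kappa(y+n)$.
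\end{itemize}
The function $\kappa\colon Y\to\mathbb{N}\cup\{\infty\}$ is continuous, and $A$ is locally constant away from $0$. Hence $X$ is compact. Define a homeomorphism of $X$ by
\[
f(y,a)=(y+1,\sigma a),\qquad(\sigma a)_n=a_{n+1}.
\]
Let $D_y$ denote the fiber of $X$ over $y$.

\begin{lem}\label{exsh}
The map $f$ has the shadowing property.
\end{lem}

\begin{proof}
Fix $k\ge2$. Extend a given $\delta$-pseudo orbit backwards by a true orbit, and write it as $(y^i,a^i)_{i\in\mathbb{Z}}$. Put $b_i=a^i_0\in A(y^i)$. If $\delta$ is small enough, depending only on $k$, then
\begin{equation}\label{po}
y^{i+1}-y^i-1\in H_k,\qquad|a^i_r-b_{i+r}|<1/p_k\qquad(i\in\mathbb{Z},\ |r|\le k).
\end{equation}
Let $y=y^0+m_{k-1}$, so that $y+i\in y^i+m_{k-1}+H_k$ for all $i$. Let $\tilde b_i$ be the largest element of $A(y+i)\cap[0,b_i]$. There are four cases.
\begin{itemize}
\item If $\kappa(y^i)<k$, then $y+i$ has the same level and digit as $y^i$, so $\tilde b_i=b_i$.
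\item If $\kappa(y^i)=k$ and $j(y^i)<p_k-1$, then $y+i$ has level $k$ and digit $j(y^i)+1$, so $b_i-\tilde b_i\le1/p_k$.
\item If $\kappa(y^i)=k$ and $j(y^i)=p_k-1$, then $b_i=\tilde b_i=0$.
\item If $\kappa(y^i)>k$, then $y+i$ has level $k$ and digit $1$, so $b_i-\tilde b_i\le2/p_k$.
\end{itemize}
In all cases $0\le b_i-\tilde b_i\le2/p_k$, and
\begin{equation}\label{pos}
\tilde b_i>0\quad\Longrightarrow\quad\kappa(y+i)\le\min\{k,\kappa(y^i)\}\ \text{ and }\ \tilde b_i\ge1/p_k.
\end{equation}

The point $(y,\tilde b)$ satisfies (X1) by construction. To check (X2), let $\tilde b_i>0$ and $1\le r\le\kappa(y+i)$. Then $a^i_0>0$ and $r\le\min\{k,\kappa(y^i)\}$, so $a^i_r=0$ by (X2) for $(y^i,a^i)$. By \eqref{po}, $\tilde b_{i+r}\le b_{i+r}<1/p_k$, and \eqref{pos} gives $\tilde b_{i+r}=0$. Thus $(y,\tilde b)\in X$. Finally,
\[
(y+i)-y^i\in H_{k-1},\qquad|\tilde b_{i+r}-a^i_r|<3/p_k\qquad(i\in\mathbb{Z},\ |r|\le k).
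\]
So $(y,\tilde b)$ shadows the pseudo orbit with an error that tends to $0$ as $k\to\infty$.
\end{proof}

\begin{lem}\label{excl}
The map $f$ is transitive, and its classes are the fibers $D_y$.
\end{lem}

\begin{proof}
Conditions (X1) and (X2) are preserved when some coordinates $a_n$ are replaced by $0$. So the points with finitely many non-zero coordinates are dense in each $D_y$. They are forward and backward asymptotic to $(y,\mathbf{0})$. Since $Y\times\{\mathbf{0}\}$ is minimal, $f$ is chain transitive, and hence transitive by Lemma \ref{exsh}.

Likewise, for every $\delta>0$ and all large $L$, each point of $D_y$ is joined to $(y+L,\mathbf{0})$ by a $\delta$-chain of length $L$. So $D_y$ lies in one class. On the other hand, for small $\delta$ each step of a $\delta$-chain adds $1$ to the first coordinate modulo $H_k$. So points in different fibers lie in different classes.
\end{proof}

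\begin{proof}[Proof of Theorem \ref{ex1}]
For each $y$, at most one $n$ satisfies $y+n=0$. So $D_y$ lies in a product of finite sets and at most one interval, and $\dim D_y\le1$. Hurewicz's inequality \cite[Theorem VI.7]{HW} gives $\dim X\le\dim Y+\sup_y\dim D_y\le1$. The points of $D_0$ with $a_n=0$ for $n\ne0$ form an arc, so $\dim X=1$.

(1) Shadowing is Lemma \ref{exsh}. An integer $n\equiv2\pmod8$ has level $2$ and digit $1$. Hence $D_0$ contains every $(0,a)$ with $a_n\in\{0,1/2\}$ for such $n$ and $a_n=0$ otherwise. This gives $\htop(f)\ge(\log2)/8$.

For an upper bound, fix $k$, record $y$ modulo $H_k$, and round each $a_n$ down to a multiple of $1/p_k$. Among $m_k$ consecutive indices $n$, at most $m_k/m_{i-1}$ satisfy $\kappa(y+n)=i$, where $i\le k$, and exactly one satisfies $\kappa(y+n)>k$. So the number of records for $Nm_k$ consecutive indices is at most
\[
m_k\Bigl((p_k+1)\prod_{i\le k}p_i^{m_k/m_{i-1}}\Bigr)^N.
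\]
Apart from $k$ indices at each end, a record determines the orbit segment up to an error tending to $0$ as $k\to\infty$. Therefore $\htop(f)\le\sum_{i\ge1}(\log p_i)/m_{i-1}<\infty$.

(2) Let $x\in D_0$ have $a_0=1$ as its only non-zero coordinate. For a large $n\equiv2\pmod8$, let $x'\in D_0$ have $a_n=1/2$ as its only non-zero coordinate. Follow the orbit of $x$ before time $n/2$ and the orbit of $x'$ from that time on. This is a $\delta$-pseudo orbit starting in $D_0$, where $\delta\to0$ as $n\to\infty$. Fix $\epsilon>0$ so small that the zeroth coordinates of $\epsilon$-close points differ by less than $1/2$. A point $(0,a)\in D_0$ which $\epsilon$-shadows this pseudo orbit has $a_0>0$ and $a_n>0$. This contradicts (X2), since $\kappa(0)=\infty$. So $f$ does not have DSP.

(3) The set $U=\{(0,a)\in X\colon a_0>0\}$ is non-empty and open in $D_0$. By (X2), its points satisfy $a_n=0$ for all $n\ge1$, so they are all asymptotic to $(0,\mathbf{0})$. Their $\omega$-limit set is the uniquely ergodic proper subsystem $Y\times\{\mathbf{0}\}$. Hence they are not irregular. Their forward orbits are not dense either, because $a_0=0$ at every positive time.
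\end{proof}

\begin{rem}
By \cite[Theorem 1.2]{K4}, DSP is equivalent to shadowing along the classes together with continuity of the classes. Both conditions fail here. The pseudo orbit used in (2) jumps within a class. Moreover, $y_k=(p_k-1)m_{k-1}$ tends to $0$ and $A(y_k)=\{0\}$, so $U\cap D_0^\circ=\emptyset$.
\end{rem}

\section{Proof of Theorem \ref{ex2}}

In this section, we build a system that remembers, for every pair of disjoint clopen sets, which of the two was visited last. We use standard facts from \cite{LM} on two-sided subshifts of finite type (SFTs).

\begin{lem}\label{mem}
Let $\Sigma$ be a mixing SFT, and let $A,B\subset\Sigma$ be disjoint non-empty clopen sets. There are a mixing SFT $\Sigma'$, an at most two-to-one factor map $\pi\colon\Sigma'\to\Sigma$, and a continuous map $\chi\colon\Sigma'\to\{0,1\}$ such that
\[
\chi(\sigma z)=
\begin{cases}
0&\text{if $\pi(z)\in A$},\\
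1&\text{if $\pi(z)\in B$},\\
\chi(z)&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
After recoding, $\Sigma$ is the edge shift of a primitive graph $\Gamma$, and membership in $A$ and in $B$ depends only on the zeroth edge. So we may regard $A$ and $B$ as sets of edges. Form a graph with vertices $(v,i)$, where $v$ is a vertex of $\Gamma$ and $i\in\{0,1\}$. For each edge $e$ from $v$ to $v'$ and each $i$, draw an edge from $(v,i)$ to $(v',i')$. Here $i'=0$ if $e\in A$, $i'=1$ if $e\in B$, and $i'=i$ otherwise. A path in $\Gamma$ has a unique lift from each vertex above its starting point.

Fix $e_0\in A$ with terminal vertex $v_0$, and let $\Gamma'$ be the subgraph spanned by the vertices reachable from $(v_0,0)$. Every lift of a path ending with $e_0$ ends at $(v_0,0)$. As $\Gamma$ is primitive, each vertex of $\Gamma'$ is joined to $(v_0,0)$ by paths of all large lengths. So $\Gamma'$ is primitive.

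Let $\Sigma'$ be the edge shift of $\Gamma'$, and let $\pi$ be the projection. Every finite path of $\Gamma$ lifts to $\Gamma'$, so $\pi$ is onto. Every finite path has at most two lifts, so $\pi$ is at most two-to-one. Let $\chi(z)$ be the second coordinate of the initial vertex of the edge $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex2}]
Start with $\Sigma_0=\{0,1\}^{\mathbb{Z}}$, and obtain $\Sigma_{n+1}$ from $\Sigma_n$ by Lemma \ref{mem}. Each $\Sigma_n$ has only countably many clopen sets. So we can arrange that every pair of disjoint non-empty clopen subsets of every $\Sigma_n$ is used, after being pulled back, at some stage. Let $(X,f)$ be the inverse limit.

The map $f$ is a mixing homeomorphism of an infinite zero-dimensional compact metric space, so $X$ is a Cantor set. Finite-to-one factor maps preserve entropy, so $\htop(f)=\log2$. The map $f$ has the shadowing property because it is an inverse limit of SFTs with surjective bonding maps \cite[Theorem 8]{GM}. By Theorem \ref{main}, it exhibits $\ow$-chaos.

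Suppose that neither of $\omega(x,f)$ and $\omega(y,f)$ contains the other. Choose disjoint clopen sets $A,B\subset X$ such that $A$ meets $\omega(x,f)$ but not $\omega(y,f)$, and $B$ meets $\omega(y,f)$ but not $\omega(x,f)$. Both are pulled back from some $\Sigma_n$. So there is a continuous $\chi\colon X\to\{0,1\}$ such that $\chi\circ f$ equals $0$ on $A$, equals $1$ on $B$, and equals $\chi$ elsewhere.

The orbit of $x$ visits $A$ infinitely often and $B$ only finitely often. Hence $\chi(f^i(x))=0$ for all large $i$, and $\chi=0$ on $\omega(x,f)$. In the same way, $\chi=1$ on $\omega(y,f)$. Thus $\omega(x,f)\cap\omega(y,f)=\emptyset$. In particular, no two points form an $\omega$-scrambled set.
\end{proof}

\end{document}
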